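\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\vp}{\varphi}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Hmu}{\mathcal{H}_{\mu}}
\newcommand{\Imu}{\mathcal{I}_{\mu}}
\newcommand{\Jmu}{\mathcal{J}_{\mu}}

\begin{document}

\title[The kicking basis by averaging]{The two column kicking basis by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garsia and Haiman approached Macdonald positivity through modules $\Hmu$, which Haiman later showed to have dimension $n!$. For $\mu$ with two columns, Assaf and Garsia gave an explicit ``kicking basis,'' using Orbit Harmonics and a pair of recurrences to show that its degrees are distributed symmetrically. We give a short proof of their theorem from first principles, after a small correction to its defining formula. Only the \emph{mean} degree of the basis turns out to matter, and this can be computed two rows at a time.
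\end{abstract}

\maketitle

\section{Introduction}

The symmetric functions introduced by Macdonald \cite{Mac88} in 1988 came with a conjecture: suitably transformed, they expand in Schur functions with coefficients in $\mathbb{N}[q,t]$. Five years later, Garsia and Haiman \cite{GH93} proposed to explain this by a bigraded $\Sn$-module $\Hmu$ for each partition $\mu$ of $n$, and conjectured that $\dim\Hmu=n!$. They confirmed this for several families, including hooks and two column shapes \cite{GH96}.

Haiman \cite{Hai01} settled the general case in 2001 by means of Hilbert schemes, and Griffeth \cite{Gri26} has recently given a proof through Cherednik algebras. Explicit bases are still scarce. Several are known for hooks \cite{GH96,Ava00,ARR08}, and Chou \cite{Cho26} has found bases of the top $t$-degree component for all shapes. For two rows, Khoroshkin and Makedonskyi \cite{KM26} obtain generators and relations, with Haiman's theorem as an input. The basis for two columns is due to Assaf and Garsia \cite{AG09}. Their proof shows by block row reduction that certain polynomials are independent on an orbit. It then proves that the degree distribution is symmetric, by composing two four-term recurrences for an auxiliary three-parameter family. Finally it quotes a criterion from the theory of Orbit Harmonics \cite{GHOH}.

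We show that the symmetry need not be proved at all. In Section~\ref{sec:mods}, a comparison of two determinants gives a criterion which asks only for the mean degree. In Section~\ref{sec:2col} we check it for the kicking basis: independence takes a single induction, and the mean is a sum over pairs of rows. The proof of the basis theorem uses only linear algebra. As in \cite{AG09}, a known theorem then converts it into Macdonald positivity. Section~\ref{sec:hooks}, which is not needed for the main result, applies the same criterion to hooks.

\section{Macdonald polynomials and bigraded modules}
\label{sec:mods}

Our notation for partitions and symmetric functions is that of \cite{Mac95}. Diagrams are drawn with the longest row at the bottom, and rows and columns are numbered from zero. In this section $\mu$ is any partition of $n$.

\subsection{Garsia-Haiman modules}

List the cells of $\mu$ as (row, column) pairs $(a_1,b_1),\ldots,(a_n,b_n)$, with $a_i+b_i$ weakly increasing. A \emph{filling} $S$ is a bijection from the cells to $\{1,\ldots,n\}$. We write $\row(k)$ and $\col(k)$ for the position of the entry $k$, and $\sgn(S)$ for the sign of the permutation $i\mapsto S(a_i,b_i)$. In $\Q[X,Y]=\Q[x_1,\ldots,x_n,y_1,\ldots,y_n]$, set
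\[
\Delta_\mu=\det\bigl(x_k^{a_i}y_k^{b_i}\bigr)_{i,k}
=\sum_S\sgn(S)\prod_{k=1}^n x_k^{\row(k)}y_k^{\col(k)} .
\]
This polynomial is homogeneous of degree $n(\mu)=\sum a_i$ in $X$ and of degree $n(\mu')=\sum b_i$ in $Y$. Its total degree will be denoted
\[
d=n(\mu)+n(\mu').
\]
Let $f(\partial)$ be the operator obtained from $f$ by replacing each variable with its partial derivative. The \emph{Garsia-Haiman module} is
\[
\Hmu=\Q[X,Y]/\Imu,\qquad \Imu=\{f : f(\partial)\Delta_\mu=0\},
\]
with $\Sn$ permuting the subscripts of the variables.

\subsection{Macdonald positivity}

Write the transformed Macdonald polynomial \cite{Hai99} as $\widetilde H_\mu=\sum_\lambda\widetilde K_{\lambda,\mu}(q,t)s_\lambda$. The following result links it to $\Hmu$. We use it only to deduce positivity once a basis has been found.

\begin{theorem}[\cite{Hai99}; see also \cite{GH96}]
\label{thm:frob}
If $\Hmu$ is isomorphic to the regular representation of $\Sn$, then its bigraded Frobenius series, with $t$ marking degree in $X$ and $q$ degree in $Y$, is $\widetilde H_\mu$. Hence $\widetilde K_{\lambda,\mu}(q,t)\in\mathbb{N}[q,t]$ for every $\lambda$.
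\end{theorem}

\subsection{Orbit Harmonics}

Fix distinct rational numbers $\alpha_0,\alpha_1,\ldots$ and distinct rational numbers $\beta_0,\beta_1,\ldots$. The \emph{orbit point} $p_S\in\Q^{2n}$ of a filling $S$ has coordinates
\[
x_k=\alpha_{\row(k)},\qquad y_k=\beta_{\col(k)} .
\]
Let $\Jmu$ be the ideal of these $n!$ points. Then $R_\mu=\Q[X,Y]/\Jmu$ is the ring of all functions on a free orbit of $\Sn$, so it is the regular representation.

For $f\neq0$, let $\widehat f$ be its homogeneous component of highest total degree. The $\widehat f$ with $f\in\Jmu$ span an ideal $\gr\Jmu$. The quotient $\gr R_\mu=\Q[X,Y]/\gr\Jmu$ is the associated graded ring of $R_\mu$ for the filtration by degree. It is therefore again the regular representation, of dimension $n!$.

We compare $R_\mu$ with $\Hmu$ through two linear functionals on $\Q[X,Y]$:
\[
L(f)=\sum_S\sgn(S)\,f(p_S),\qquad
D(f)=\text{the constant term of }f(\partial)\Delta_\mu .
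\]
Note that $L$ vanishes on $\Jmu$, while $D$ vanishes on $\Imu$ and on homogeneous polynomials of degree other than $d$.

\begin{proposition}
\label{prop:LD}
There is a constant $\kappa\neq0$ such that $L(f)=\kappa D(f)$ whenever $\deg f\le d$.
\end{proposition}

\begin{proof}
The Newton polynomial $N_{r,s}(x,y)=\prod_{i<r}(x-\alpha_i)\prod_{j<s}(y-\beta_j)$ is nonzero at $(\alpha_a,\beta_b)$ exactly when $r\le a$ and $s\le b$. The products $f=\prod_kN_{r_k,s_k}(x_k,y_k)$ of degree at most $d$ span the polynomials of degree at most $d$. For such a product,
\[
L(f)=\det\bigl(N_{r_k,s_k}(\alpha_{a_i},\beta_{b_i})\bigr)_{i,k},
\qquad
D(f)=D\Bigl(\prod_kx_k^{r_k}y_k^{s_k}\Bigr).
\]
Both expressions are alternating in the $n$ pairs $(r_k,s_k)$, and both vanish if some pair is not a cell of $\mu$. So we need only see that both are nonzero when $(r_k,s_k)=(a_k,b_k)$ for all $k$. In that case the matrix is triangular with nonzero diagonal, and $D(f)=\prod_k a_k!\,b_k!$.
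\end{proof}

The criterion of Garsia and Haiman \cite{GHOH}, as stated in \cite[Theorem 2.5]{AG09}, requires a basis of $R_\mu$ whose bidegrees are distributed symmetrically about $\frac12(n(\mu),n(\mu'))$. It is a relative of the characterization of Gorenstein point sets by Davis, Geramita and Orecchia \cite{DGO85}. The next theorem weakens the hypothesis to one inequality. The inclusion $\gr\Jmu\subseteq\Imu$ that opens the proof is due to Garsia and Haiman \cite{GH93,GH96}.

\begin{theorem}
\label{thm:mean}
Let $\vp_1,\ldots,\vp_{n!}$ be polynomials forming a basis of $R_\mu$, and suppose that the mean of their degrees is at most $d/2$. Then $\gr R_\mu=\Hmu$, and $\hp_1,\ldots,\hp_{n!}$ is a basis of this module.
\end{theorem}

\begin{proof}
Let $f\in\Jmu$ have degree $m$. If $m>d$, then $\widehat f\in\Imu$ trivially. If $m\le d$, then every monomial $g$ of degree $d-m$ satisfies
\[
\kappa D(g\widehat f\,)=\kappa D(gf)=L(gf)=0 .
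\]
Up to nonzero factors these numbers are the coefficients of $\widehat f(\partial)\Delta_\mu$, so again $\widehat f\in\Imu$. Thus $\gr\Jmu\subseteq\Imu$. As $\dim\gr R_\mu=n!$, it remains only to prove that the $\hp_i$ are independent in $\Hmu$.

Consider the matrices
\[
M=\bigl(L(\vp_i\vp_j)\bigr)_{i,j},\qquad \widehat M=\bigl(D(\hp_i\hp_j)\bigr)_{i,j}.
\]
The evaluation matrix $E=(\vp_i(p_S))_{i,S}$ is nonsingular by hypothesis, and hence so is $M=E\,\mathrm{diag}(\sgn(S))\,E^{\mathsf T}$. Compare the terms indexed by a permutation $\pi$ in $\det M$ and $\det\widehat M$. The $n!$ numbers $\deg\vp_i+\deg\vp_{\pi(i)}$ have mean at most $d$, so either one of them is less than $d$ or all of them equal $d$. By Proposition~\ref{prop:LD}, both terms vanish in the first case, and in the second case $M_{i,\pi(i)}=\kappa\widehat M_{i,\pi(i)}$ for all $i$. Therefore
\[
\kappa^{n!}\det\widehat M=\det M\neq0 .
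\]
If $\sum_ic_i\hp_i\in\Imu$, then multiplying by $\hp_j$ and applying $D$ gives $\sum_ic_i\widehat M_{i,j}=0$ for every $j$. So all $c_i$ are zero.
\end{proof}

\section{Two columns}
\label{sec:2col}

Now let $\mu$ have at most two columns. We recall the polynomials of Assaf and Garsia, which are modeled on those of Garsia and Procesi \cite{GP92}, and verify the two hypotheses of Theorem~\ref{thm:mean}.

\subsection{The kicking tree}

Call a row \emph{long} if it has two cells and \emph{short} if it has one. An entry of a filling is \emph{reversed} if there is a larger entry to its left in its row. A filling is determined by the row of each entry together with the set of reversed entries.

Given a filling and an entry $k$, erase the entries $1,\ldots,k$. The rows that now have a vacant cell are \emph{open at $k$}. The \emph{row preference order} lists them as follows:
\begin{enumerate}
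\item the empty long rows, from top to bottom;
\item the empty short rows, from top to bottom;
\item the half-filled long rows, in decreasing order of their occupants.
\end{enumerate}
We write $j\succ_k i$ if rows $j$ and $i$ are both open at $k$ and $j$ is listed earlier.

\begin{definition}
\label{defn:phi}
For a filling $S$, let $\vp_S=w_1w_2\cdots w_n$, where
\[
w_k=w_k(S)=
\begin{cases}
\displaystyle\prod_{j\,\succ_k\,\row(k)}(x_k-\alpha_j)&\text{if $k$ is not reversed,}\\[3.5ex]
\displaystyle(y_k-\beta_0)\prod_{\row(k)\,\succ_k\,j}(x_k-\alpha_j)&\text{if $k$ is reversed.}
\end{cases}
\]
\end{definition}

Each $\hp_S$ is a monomial. For example, writing the top row first, the fillings of $(2,1)$ give
\[
\begin{array}{c|cccccc}
S&2/13&2/31&1/23&1/32&3/12&3/21\\ \hline
\hp_S&1&y_1&x_2&y_2&x_3&x_3y_1
\end{array}
\]
and the mean degree is $1=d/2$.

For $0\le k\le n$, call two fillings \emph{$k$-equivalent} if each entry greater than $k$ has the same row in both and is reversed in both or in neither. The classes are the \emph{nodes of level $k$} of the kicking tree. The root, at level $n$, contains all fillings, and the leaves, at level $0$, are single fillings. The order $\succ_k$ is constant on each node of level $k$, and $w_k$ is constant on each node of level $k-1$.

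\begin{remark}
\label{rmk:fix}
Apart from the numbering of rows and columns, Definition~\ref{defn:phi} is \cite[Definition 3.1]{AG09} with the recursion unwound and one exceptional clause removed. That clause applies when $k$ is reversed, its neighbor is $m$, and the entries $1,\ldots,m$ exactly fill a set of long rows. It then takes the product over $j\succ_k\row(k)$ instead of $\row(k)\succ_kj$.

If $\mu$ has at most one long row, the clause changes nothing, since then $k=1$ and both products are empty. Otherwise it produces a repeated polynomial, and so it has to be corrected. For $\mu=(2,2)$ it assigns $(y_1-\beta_0)(y_2-\beta_0)$ to both $42/31$ and $41/32$. The same collision occurs in any larger shape when the other rows are filled identically. Definition~\ref{defn:phi} gives $42/31$ the additional factor $x_2-\alpha_0$.
\end{remark}

\subsection{Independence on the orbit}

The two triangularity properties used below appear in the proof of \cite[Theorem 3.3]{AG09}. Swapping the entries of one row lets us use them one after the other.

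\begin{theorem}
\label{thm:indep}
The polynomials $\vp_S$ form a basis of $R_\mu$.
\end{theorem}

\begin{proof}
Regard polynomials as functions of a filling $T$ by evaluating at $p_T$. Put $\vp_S^{(k)}=w_1(S)\cdots w_k(S)$, which involves only variables with subscript at most $k$. We prove by induction on $k$ that, for each node $C$ of level $k$, the functions $\vp_S^{(k)}$ with $S\in C$ are linearly independent on $C$. For $k=0$ there is one function, equal to $1$. The case $k=n$ is the theorem.

Let $k\ge1$. Then $C$ is the disjoint union of the following nodes of level $k-1$: for each open row $i$, the node $C_i$ where $k$ is in row $i$ and is not reversed; and for each half-filled row $i$, the node $C_i^*$ where $k$ is in row $i$ and is reversed. A linear relation on $C$ therefore reads $F+(y_k-\beta_0)G=0$, with
\[
F=\sum_{i\text{ open}}f_i\prod_{j\succ_ki}(x_k-\alpha_j),\qquad
G=\sum_{i\text{ half-filled}}g_i\prod_{i\succ_kj}(x_k-\alpha_j).
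\]
Here $f_i$ and $g_i$ are linear combinations of the $\vp_S^{(k-1)}$ with $S\in C_i$ and $S\in C_i^*$ respectively. We must show that all these combinations are trivial.

Let $T\in C_i^*$, and swap the two entries of row $i$ to obtain $T'\in C_i$. This changes only the coordinates $y_k$ and $y_m$, where $m>k$ is the other entry of the row. Neither variable occurs in $F$ or $G$. The relation thus holds for both $y_k=\beta_0$ and $y_k=\beta_1$, with the same values of $F$ and $G$. Hence $G$ vanishes on every $C_i^*$.

Suppose that some $g_i$ is nontrivial, and take the last such $i$ in the row preference order. On $C_i^*$ we have $x_k=\alpha_i$, which kills the terms of $G$ from earlier rows. So $G$ is a nonzero constant times $g_i$ there. Then $g_i$ vanishes on $C_i^*$, contrary to the induction hypothesis.

Thus every $g_i$ is trivial, and $F$ vanishes on $C$. Suppose that some $f_i$ is nontrivial, and take the first such $i$. On $C_i$ the terms of $F$ from later rows vanish, so $F$ is a nonzero constant times $f_i$ there. This gives the same contradiction.
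\end{proof}

\subsection{The mean degree}

The following count takes the place of the recurrences in \cite[Section 3.3]{AG09}.

\begin{theorem}
\label{thm:degree}
The mean of $\deg\vp_S$ over all fillings $S$ is $d/2$.
\end{theorem}

\begin{proof}
Choose $S$ uniformly at random. Each of the $n(\mu')$ long rows has a reversed entry with probability $\frac12$, so the mean degree in $Y$ is $n(\mu')/2$.

For each factor $x_k-\alpha_j$ of $\vp_S$, say that $k$ \emph{contributes} $1$ to the unordered pair of rows $\{\row(k),j\}$. We find the expected total contribution to each pair. Recall that the largest entry of a row is never reversed.

\emph{Two short rows.} Only the larger entry can contribute, and it does so exactly when it lies in the lower row. The expected total is $\frac12$.

\emph{A short row containing $h$ and a long row containing $k<m$.} At $m$ the long row is empty and has precedence, so $m$ does not contribute. The entry $h$ contributes exactly when the long row is empty at $h$, that is, when $h>m$. At $k$ the long row is half-filled, so $k$ contributes exactly when $h<k$ and $k$ is not reversed. The expected total is $\frac13+\frac16=\frac12$.

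\emph{Two long rows.} The larger of the two row maxima finds both rows empty, and contributes exactly when it lies in the lower row. The smaller maximum finds only its own row empty, and does not contribute. The larger of the two row minima finds the other row open, so it contributes for exactly one of the two arrangements of its own row. The smaller minimum finds the other row full, and does not contribute. The expected total is $\frac12+\frac12=1$.

In each case the answer is half the number of columns meeting both rows. There are $n(\mu)$ pairs of cells sharing a column, so the mean degree in $X$ is $n(\mu)/2$.
\end{proof}

Theorems \ref{thm:indep} and \ref{thm:degree} are the hypotheses of Theorem~\ref{thm:mean}. This proves the theorem of Assaf and Garsia \cite[Corollary 3.6]{AG09}, with the correction of Remark~\ref{rmk:fix}. Its last assertion follows by Theorem~\ref{thm:frob}.

\begin{corollary}
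Let $\mu$ have at most two columns. Then $\gr R_\mu=\Hmu$, and the monomials $\hp_S$, as $S$ runs over the fillings of $\mu$, form a basis of this module. Consequently $\Hmu$ is the regular representation, $\dim\Hmu=n!$, and $\widetilde K_{\lambda,\mu}(q,t)\in\mathbb{N}[q,t]$ for every $\lambda$.
\end{corollary}

The symmetry of the Hilbert series now comes out as a consequence. A nonzero term of $\det\widehat M$ gives a permutation $\pi$ of the fillings such that each $\hp_S\,\hp_{\pi(S)}$ is a monomial of $\Delta_\mu$. The bidegrees of $\hp_S$ and $\hp_{\pi(S)}$ therefore sum to $(n(\mu),n(\mu'))$.

\section{Hooks}
\label{sec:hooks}

Assaf and Garsia also discuss hooks, and Theorem~\ref{thm:mean} yields a basis quickly there too. In place of their hook polynomials we use a product over inversions. Its leading monomials are of the Artin type already known from \cite{GH96,ARR08}. For a filling $S$ of a hook, let
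\[
\psi_S=\prod_{\substack{k>m\\ k\text{ above }m\text{ in column }0}}\bigl(x_k-\alpha_{\row(m)}\bigr)
\prod_{\substack{k<m\\ k\text{ right of }m\text{ in row }0}}\bigl(y_k-\beta_{\col(m)}\bigr).
\]

\begin{theorem}
If $\mu$ is a hook, then the $n!$ monomials $\widehat\psi_S$ form a basis of $\gr R_\mu=\Hmu$.
\end{theorem}

\begin{proof}
Each of the $d$ pairs of cells sharing a row or column gives a factor for half of the fillings, so the mean degree is $d/2$. Clearly $\psi_S(p_S)\neq0$. By Theorem~\ref{thm:mean}, it suffices to make the evaluation matrix triangular.

Let the \emph{leg} be the set of entries outside row $0$, and the \emph{arm} the set of entries outside column $0$. Order fillings lexicographically by the following data, breaking ties arbitrarily:
\begin{enumerate}
\item the sum of the leg minus the sum of the arm;
\item the rows of the leg entries, from the largest entry to the smallest;
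\item the columns of the arm entries, from the smallest entry to the largest.
\end{enumerate}

Suppose that $\psi_S(p_T)\ne0$ with $T\neq S$, and let $c$ be the entry of $S$ in the cell $(0,0)$. The factors with $m=c$ show that the leg entries of $S$ greater than $c$ stay in the leg of $T$, and the arm entries less than $c$ stay in the arm. Of the remaining entries, $S$ has the smallest in the leg, the next at $(0,0)$, and the largest in the arm. So (1) is strictly greater for $T$, unless $S$ and $T$ have the same leg and the same arm.

In that event, suppose that some leg entry has moved, and let $k$ be the largest such. In $T$ it occupies the cell of some $m<k$ in $S$. Since $\psi_S(p_T)\neq0$, this cell is higher, so (2) increases. If no leg entry has moved, then by the same reasoning the smallest arm entry that has moved has gone to the right, so (3) increases. In every case $T$ comes after $S$.
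\end{proof}

\begin{thebibliography}{DGO85}

\bibitem[ARR08]{ARR08}
R.~M. Adin, J.~B. Remmel and Y.~Roichman, \emph{The combinatorics of the Garsia-Haiman modules for hook shapes}, Electron. J. Combin. \textbf{15} (2008), R38.

\bibitem[AG09]{AG09}
S.~Assaf and A.~Garsia, \emph{A kicking basis for the two column Garsia-Haiman modules}, FPSAC 2009, DMTCS Proc. \textbf{AK} (2009), 103--114. Statements and numbering refer to arXiv:0905.2333.

\bibitem[Ava00]{Ava00}
J.-C. Aval, \emph{Monomial bases related to the $n!$ conjecture}, Discrete Math. \textbf{224} (2000), 15--35.

\bibitem[Cho26]{Cho26}
R.~Chou, \emph{Bases for the top-degree Garsia-Haiman module}, arXiv:2610.39061.

\bibitem[DGO85]{DGO85}
E.~D. Davis, A.~V. Geramita and F.~Orecchia, \emph{Gorenstein algebras and the Cayley-Bacharach theorem}, Proc. Amer. Math. Soc. \textbf{93} (1985), 593--597.

\bibitem[GH]{GHOH}
A.~M. Garsia and M.~Haiman, \emph{Orbit harmonics and graded representations}, research monograph, as quoted in \cite{AG09}.

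\bibitem[GH93]{GH93}
A.~M. Garsia and M.~Haiman, \emph{A graded representation model for Macdonald's polynomials}, Proc. Nat. Acad. Sci. U.S.A. \textbf{90} (1993), 3607--3610.

\bibitem[GH96]{GH96}
A.~M. Garsia and M.~Haiman, \emph{Some natural bigraded $S_n$-modules and $q,t$-Kostka coefficients}, Electron. J. Combin. \textbf{3} (1996), no.~2, R24.

\bibitem[GP92]{GP92}
A.~M. Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[Gri26]{Gri26}
S.~Griffeth, \emph{The $n!$ theorem via quaternionic rotation of Cherednik algebras}, arXiv:2611.27113.

\bibitem[Hai99]{Hai99}
M.~Haiman, \emph{Macdonald polynomials and geometry}, Math. Sci. Res. Inst. Publ. \textbf{38}, Cambridge Univ. Press, 1999, 207--254.

\bibitem[Hai01]{Hai01}
M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

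\bibitem[KM26]{KM26}
A.~Khoroshkin and I.~Makedonskyi, \emph{Generalized parabolic Demazure modules and the $N!/2$-conjecture for two-row diagrams}, arXiv:2611.02749.

\bibitem[Mac88]{Mac88}
I.~G. Macdonald, \emph{A new class of symmetric functions}, S\'em. Lothar. Combin. \textbf{20} (1988), 131--171.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\end{thebibliography}

\end{document}
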